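\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\capc}{\operatorname{Cap}_{2,2}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title[Rayleigh's conjecture by hand]{A hand-checkable proof of Rayleigh's conjecture for the clamped plate in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suragan and, independently, Dai, Sun and Zhang proved Rayleigh's conjecture in dimensions four and five through a sharp comparison of the first plate and membrane eigenvalues. Both proofs rest on a long certified computation. We give a short proof of the full theorem, including the equality case. Its only numerical input is one small table of Bessel function values, and the remaining arithmetic can be done by hand. The main point is that the correction term in the calibration solves a first-order equation that preserves positivity of Taylor coefficients. It is therefore controlled by three explicit numbers.
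\end{abstract}

\maketitle

\section{Introduction}

For an open set $\Omega\subset\Rn$ with $0<|\Omega|<\infty$, let
\[
 \Gamma_1(\Omega)=\inf_{0\ne U\in H_0^2(\Omega)}\frac{\int(\Delta U)^2}{\int U^2},
 \qquad
 \lambda_1(\Omega)=\inf_{0\ne F\in H_0^1(\Omega)}\frac{\int|\nabla F|^2}{\int F^2},
\]
and let $\Omega^*$ be a ball of the same volume. Put $\nu=n/2-1$. Let $q$ and $\beta$ be the first positive zeros of $J_\nu$ and of $J_\nu I_{\nu+1}+J_{\nu+1}I_\nu$. Write $B_1$ for the unit ball and $\capc$ for the capacity associated with $H^2(\Rn)$.

\begin{theorem}\label{main}
Let $n\in\{4,5\}$. Every open $\Omega\subset\Rn$ with $0<|\Omega|<\infty$ satisfies
\begin{equation}\label{comp}
 \Gamma_1(\Omega)\ge(\beta/q)^4\lambda_1(\Omega)^2,
\end{equation}
with equality for balls. Consequently
\begin{equation}\label{ray}
 \Gamma_1(\Omega)\ge\beta^4\bigl(|B_1|/|\Omega|\bigr)^{4/n}=\Gamma_1(\Omega^*).
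\end{equation}
Equality holds in \eqref{ray} if and only if $\Omega$ is a ball minus a relatively closed set $E$ with $\capc(E)=0$. Among bounded domains with $C^1$ boundary, it holds only for balls.
\end{theorem}

\subsection*{Previous results}
Inequality \eqref{ray} is Rayleigh's conjecture. Building on Talenti \cite{T}, Nadirashvili \cite{N} proved it for $n=2$, and Ashbaugh and Benguria \cite{AB} for $n=2,3$. Bucur and Laugesen \cite{BL} simplified the planar proof. For $n\ge4$ the method of \cite{T,N,AB} gives a nonsharp constant \cite{AL}.

Theorem~\ref{main} is due to Suragan \cite{S}. Dai, Sun and Zhang \cite{DSZ} proved \eqref{comp} and \eqref{ray} independently and also treated equality. Both papers adapt a construction of Tang and Zhang \cite{TZ} for planar buckling. A plate trial function $U$ is turned into a membrane trial function $F(U,|\nabla U|)$, and two divergence terms reduce \eqref{comp} to the positivity of a $2\times2$ matrix of Bessel expressions.

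This positivity is the hard part. In \cite{S} it requires $q$ and $\beta$ to fifteen decimals, about a hundred certified Taylor coefficients of quadratic and quartic expressions in the eigenfunctions, rational majorants for their tails, and Bernstein expansions. In \cite{DSZ} it requires thirty-nine certified coefficient inequalities and two appendices. These are the only proofs we know.

\subsection*{What is new}
We keep the trial function and the calibration of \cite{TZ,S,DSZ}, and the variable $x=1-r^2$ of \cite{S,DSZ}. The proof is new in three respects.
\begin{enumerate}
\item Two entries of the matrix depend on a correction term $R$. We show that its Taylor coefficients are nonnegative, apart from a total of at most $1/4$, without computing any beyond the first two. Then $R$ and its derivative are controlled by these two coefficients and by the value at the centre of the ball (Lemma~\ref{keylemma}).
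\item After division by the plate eigenfunction, the third entry needs only inequalities that are \emph{linear} in the relevant series. Items (1) and (2) replace the certified computation.
\item We describe $U$ by its osculating ball eigenfunction. In these variables the calibration is smooth at critical points, and one cutoff handles the nodal set. No estimate on the critical set and no nodal measure is needed.
\end{enumerate}
Signs of Taylor coefficients, at the centre rather than the boundary, are also used for buckling in \cite{DSZ2}. Some numerical input remains. This is to be expected, since Proposition~\ref{functional} below is false for $n=6$ \cite{S,DSZ}.

We use no result from \cite{S,DSZ,DSZ2,TZ}. Besides classical formulas for Bessel functions \cite{W,ABP}, we quote three standard facts. None is needed for \eqref{comp}.
\begin{itemize}
\item[(F1)] $\lambda_1(\Omega)\ge\lambda_1(\Omega^*)$, with equality only if $\Omega$ is a ball up to a null set (Faber--Krahn; see \cite{BDV}).
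\item[(F2)] The first clamped eigenvalue of a ball is simple \cite[\S3.1]{GGS}.
\item[(F3)] A compact set $K$ has $\capc(K)=0$ if and only if there are smooth $\eta_j$, equal to $1$ near $K$, with $\|\eta_j\|_{H^2}\to0$. Countable unions of sets of zero capacity have zero capacity \cite[Ch.~2 and \S3.3]{AH}.
\end{itemize}

\section{Radial functions}

Put $m=n-1$ and let primes denote derivatives in $r$. We normalize the plate and membrane modes of $B_1$ by
\begin{equation}\label{modes}
 u=\frac{r^{-\nu}}{\beta^2}\left(\frac{I_\nu(\beta r)}{I_\nu(\beta)}-\frac{J_\nu(\beta r)}{J_\nu(\beta)}\right),
 \qquad
 \phi=\frac{2r^{-\nu}J_\nu(qr)}{qJ_{\nu+1}(q)},
\end{equation}
and set $p=-u'$ and $w=(\Delta u)'$. Since $\Delta^2u=\beta^4u$ and $-\Delta\phi=q^2\phi$,
\begin{equation}\label{ode}
 p''=-w-m(p/r)',\qquad w'=\beta^4u-mw/r,\qquad \phi''=-q^2\phi-m\phi'/r.
\end{equation}
At $r=1$ we have $u=p=\phi=0$ and $p'=\phi'=-2$.

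Put $x=1-r^2$ and $y=r^2$. An even entire function $G$ of $r$ is entire in $x$. We write $\dot G=dG/dx$, and $G_k$ for the coefficient of $x^k$. The boundary values give
\[
 u=\tfrac14x^2L(x),\qquad p=rxP(x),\qquad \phi=x\Phi(x),\qquad P=L+\tfrac12x\dot L,
\]
with $L_0=P_0=\Phi_0=1$. Define
\[
 \alpha=pp'-uw-\phi\phi',\qquad
 N=2(p'^2+pw-\phi'^2)-\alpha',\qquad
 C=\frac{2p^2}{r^2}-\frac\alpha r .
\]
The functions $\alpha/r$, $N$ and $C$ are even and entire.

\begin{lemma}\label{law}
We have $N=x^3R(x)$ with $R$ entire, and
\begin{gather}
 \alpha'+\frac mr\alpha=p'^2+\frac{mp^2}{r^2}-\beta^4u^2-\phi'^2+q^2\phi^2,\label{id0}\\
 N+\frac rmN'=C.\label{id1}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{id0} is immediate from \eqref{ode}. It gives
\[
 N-\frac mr\alpha=p'^2+2pw-\frac{mp^2}{r^2}+\beta^4u^2-\phi'^2-q^2\phi^2 .
\]
By \eqref{ode}, the derivative of the right side is
\[
 -\frac{2m}r\Bigl(p'^2+pw-\phi'^2-\frac{p^2}{r^2}\Bigr)=-\frac mr\Bigl(N+\alpha'-\frac{2p^2}{r^2}\Bigr).
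\]
This proves \eqref{id1}. Since $r\,d/dr=-2y\,d/dx$, it is equivalent to
\begin{equation}\label{rec}
 (m+2k)N_k=2(k+1)N_{k+1}+mC_k\qquad(k\ge0).
\end{equation}
At $r=1$ we have $\alpha=\alpha'=N=0$. So $C_0=C_1=N_0=0$, and \eqref{rec} gives $N_1=N_2=0$.
\end{proof}

Put $\kappa=p/u$, $M=r^2N/m$, and
\begin{gather*}
 \psi=p'+\kappa p=u\Bigl(\frac pu\Bigr)',\qquad
 \chi=\phi'+\kappa\phi=u\Bigl(\frac\phi u\Bigr)',\\
 a=\psi^2-\chi^2,\qquad b=\frac{p^2-(m-1)M}m,\qquad
 d=M'+2\kappa M=u^2\Bigl(\frac M{u^2}\Bigr)'.
\end{gather*}
From now on $n\in\{4,5\}$. The following signs are proved in Section~\ref{sec:signs}.

\begin{proposition}\label{signs}
The functions $L,P,\Phi,R,\psi$ are positive for $0\le r\le1$. For $0<r<1$ we have $a>0$, $d>0$ and $d^2<4ab$.
\end{proposition}

\section{From plates to membranes}

\begin{proposition}\label{functional}
For every $0\ne U\in C_c^\infty(\Omega)$ there is $0\ne F\in H_0^1(\Omega)$ with
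\[
 \int\bigl(|\nabla F|^2-q^2F^2\bigr)\le\int\bigl((\Delta U)^2-\beta^4U^2\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the function $F$.}
On $[0,1)$ we have $\kappa'=\psi/u>0$, and $\kappa$ runs from $0$ to $\infty$. So $-\nabla\log u$ is a diffeomorphism from $B_1$ onto $\Rn$. Where $U\ne0$, there are therefore unique $s>0$ and $Z\in B_1$, depending smoothly on $(U,\nabla U)$, such that
\[
 |U|=s\,u(Z),\qquad \nabla|U|=s\,(\nabla u)(Z).
\]
We put $r=|Z|$ and $F=s\phi(r)$.

Equivalently, $F=\cF(|U|,|\nabla U|)$, where $\cF$ is the $1$-homogeneous function on the positive quadrant with $\cF(u,p)=\phi$. Its partial derivatives are $\cF_2=\chi/\psi$ and $\cF_1=(\phi-p\cF_2)/u$. They are bounded: $\psi$ and $\chi$ are smooth on $[0,1]$, both equal $2$ at $r=1$, and $\phi-p=O(x^2)$. Thus $\cF$ extends to a Lipschitz function on the closed quadrant. This defines $F$ everywhere, as a nonzero Lipschitz function with compact support in $\Omega$.

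Since $\int(\Delta U)^2=\int|D^2U|^2$, we must show that $\int\cE\ge0$, where
\[
 \cE=|D^2U|^2-\beta^4U^2-|\nabla F|^2+q^2F^2 .
\]

\emph{Step 2: a pointwise inequality.}
We claim that $\cE\ge\Div V$ on $\{U\ne0\}$, where $V$ is the smooth field
\[
 V=s^2\Bigl[\frac\alpha rZ+\frac Nm\bigl((\Div Z-m)Z-\nabla_ZZ\bigr)\Bigr].
\]
The claim is local, and we may assume $U>0$. At a given point, both sides depend continuously on the derivatives of $U$ of order at most three. By adding a small linear function, we may also assume $\nabla U\ne0$.

Let $e=Z/r=-\nabla U/|\nabla U|$. Define the deviations from the radial case by
\[
 z=\nabla r-e=\xi e+z^\perp\quad(z^\perp\perp e),\qquad \eta=\Div e-\frac mr .
\]
Then $V=s^2(\alpha e+MY)$ with $Y=\eta e-\nabla_ee$. Differentiating $U=su(r)$ and comparing with $\nabla U=-spe$ gives $\nabla s=s\kappa z$. Hence, for any function $G(r)$,
\begin{equation}\label{chain}
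 \nabla(s^jG)=s^j\bigl[G'e+(G'+j\kappa G)z\bigr].
\end{equation}
In particular, $\nabla|\nabla U|=s(p'e+\psi z)$ and $\nabla F=s(\phi'e+\chi z)$.

The symmetry of $D^2U$ shows that $\nabla_ee=(\psi/p)z^\perp$ and that the restriction $S$ of $De$ to $e^\perp$ is symmetric. Its trace is $\Div e$, so $|S|^2=(\Div e)^2/m+|S^\circ|^2$, where $S^\circ$ is the trace-free part. Also
\[
 |D^2U|^2=\bigl|\nabla|\nabla U|\bigr|^2+|\nabla U|^2\bigl(|\nabla_ee|^2+|S|^2\bigr),\qquad
 \Div(e\Div e-\nabla_ee)=(\Div e)^2-|S|^2 .
\]
The second formula gives $\Div Y=\frac m{r^2}\xi+\frac{m-2}r\eta+\frac{m-1}m\eta^2-|S^\circ|^2$. Using \eqref{id0} and \eqref{chain}, we obtain
\begin{align*}
 s^{-2}\cE={}&\alpha'+\frac mr\alpha+2(p'\psi-\phi'\chi)\,\xi+\frac{2p^2}r\,\eta\\
 &+a|z|^2+\psi^2|z^\perp|^2+p^2\Bigl(\frac{\eta^2}m+|S^\circ|^2\Bigr),\\
 s^{-2}\Div V={}&\alpha'+\frac mr\alpha+(\alpha'+2\kappa\alpha+N)\,\xi+\Bigl(\alpha+M'+\frac{m-2}rM\Bigr)\eta\\
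 &+d\Bigl(\xi\eta-\frac\psi p|z^\perp|^2\Bigr)+M\Bigl(\frac{m-1}m\eta^2-|S^\circ|^2\Bigr).
\end{align*}
The terms linear in $\xi$ agree by the definition of $N$, and those linear in $\eta$ agree by \eqref{id1}. Therefore
\[
 s^{-2}(\cE-\Div V)=(a\xi^2-d\xi\eta+b\eta^2)+\Bigl(a+\psi^2+\frac{\psi d}p\Bigr)|z^\perp|^2+(p^2+M)|S^\circ|^2 .
\]
This is nonnegative by Proposition~\ref{signs}.

\emph{Step 3: the nodal set.}
We have $up=\frac14rx^3LP$ and $M=r^2x^3R/m$. By \eqref{rec}, $C_2=-6R_0/m<0$, so $\alpha/r=2x^2P^2-C$ is positive for small $x>0$. Hence $\alpha\ge-c_1up$ and $M/r\le c_1up$ on $(0,1)$, for some constant $c_1$. Since $s^2up=|U||\nabla U|$ and $|\nabla U|\,|\Div e|\le\sqrt m\,|D^2U|$, we get
\[
 V\cdot e=s^2(\alpha+M\eta)\ge-c_2|U|
\]
wherever $U\ne0$ and $\nabla U\ne0$, with $c_2$ depending on $U$.

Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Step 2 and an integration by parts give
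\[
 \int\theta\Bigl(\frac{|U|}\varepsilon\Bigr)\cE
 \ge-\frac1\varepsilon\int\theta'\Bigl(\frac{|U|}\varepsilon\Bigr)V\cdot\nabla|U|
 \ge-c_3\bigl|\{\varepsilon<|U|<2\varepsilon\}\bigr|,
\]
because $\nabla|U|=-|\nabla U|e$. Letting $\varepsilon\to0$ yields $\int_{\{U\ne0\}}\cE\ge0$. Almost everywhere on $\{U=0\}$, all of $\nabla U$, $D^2U$, $F$ and $\nabla F$ vanish, and so does $\cE$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $0\ne U\in C_c^\infty(\Omega)$ have plate quotient $t^4\beta^4$, where $t>0$. Then $U(\cdot/t)$ has quotient $\beta^4$ on $t\Omega$. Proposition~\ref{functional} gives $\lambda_1(t\Omega)\le q^2$, that is, $t^2\ge\lambda_1(\Omega)/q^2$. This proves \eqref{comp}. Since $\lambda_1(B_1)=q^2$ and $u$ has quotient $\beta^4$, we get $\Gamma_1(B_1)=\beta^4$ and equality for balls. Now (F1) gives \eqref{ray}.

Suppose that equality holds in \eqref{ray}. By (F1), after a translation and a dilation, $\Omega=B_1$ up to a null set. As $\Omega$ is open, $\Omega\subset B_1$. Put $E=B_1\setminus\Omega$. Take a minimizing sequence $U_j\in C_c^\infty(\Omega)$ with $\|U_j\|_2=\|u\|_{L^2(B_1)}$. It is also minimizing for $B_1$. By Rellich's theorem, (F2) and the convergence of $\|\Delta U_j\|_2$, we may assume that $U_j\to u$ in $H^2(B_1)$. Given a compact $K\subset E$, choose $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $K$. Then $\zeta(1-U_j/u)$ equals $1$ near $K$ and tends to $0$ in $H^2$. Since $E$ is $\sigma$-compact, (F3) gives $\capc(E)=0$.

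Conversely, let $E$ be relatively closed in $B_1$ with $\capc(E)=0$. Given $U\in C_c^\infty(B_1)$, apply (F3) to $K=E\cap\operatorname{supp}U$. The functions $(1-\eta_j)U\in C_c^\infty(B_1\setminus E)$ tend to $U$ in $H^2$. So $\Gamma_1(B_1\setminus E)=\Gamma_1(B_1)$.

Finally, if $\Omega\subset B_1$ has $C^1$ boundary, a boundary point inside $B_1$ would force $|B_1\setminus\Omega|>0$. So equality implies $\Omega=B_1$. \qed

\section{Proof of Proposition~\ref{signs}}\label{sec:signs}

Throughout, $0\le x\le1$. When two values are joined by ``or'', the first is for $n=4$ and the second for $n=5$.

\subsection{The coefficients of $L$ and $\Phi$}
Lommel's expansion \cite[\S5.22]{W} reads $r^{-\nu}J_\nu(tr)=\sum_k(tx/2)^kJ_{\nu+k}(t)/k!$. With its analogue for $I_\nu$, it gives
\begin{equation}\label{lommel}
 L_k=\frac{(\beta/2)^k}{(k+2)!}\left[(-1)^k\frac{I_{\nu+k+2}(\beta)}{I_\nu(\beta)}+\frac{J_{\nu+k+2}(\beta)}{-J_\nu(\beta)}\right],\qquad
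 \Phi_k=\frac{(q/2)^k}{(k+1)!}\,\frac{J_{\nu+k+1}(q)}{J_{\nu+1}(q)} .
\end{equation}
Put $h=\beta I_{\nu+1}(\beta)/I_\nu(\beta)=-\beta J_{\nu+1}(\beta)/J_\nu(\beta)$. The three-term recurrences for $I$ and $J$ give
\begin{gather*}
 L_1=\frac{n+2-h}6,\qquad L_2=\frac{(n+2)(n+4-2h)}{48},\qquad L_3=\frac{(n+2)(n+4)(n+6-3h)}{480},\\
 L_4=\frac{(n+2)(n+4)(n+6)(n+8-4h)+\beta^4}{5760},\\
 \Phi_1=\frac n4,\qquad \Phi_{k+1}=\frac{(n+2k)\Phi_k}{2(k+2)}-\frac{q^2\Phi_{k-1}}{4(k+1)(k+2)} .
\end{gather*}
The following table is the only numerical input; entries are rounded to the digits shown. The upper half lists the classical zeros $q,\beta$ and direct evaluations of Bessel functions: in \eqref{modes}, $L(1)=4u(0)$, $P(1)=-\Delta u(0)/n$ and $\Phi(1)=\phi(0)$. The lower half follows from the formulas above.
\[
\begin{array}{c|ccccccc}
 n&q&\beta&h&L(1)&P(1)&\Phi(1)&\\ \hline
 4&3.83171&4.61090&3.21889&1.6992&2.1902&2.4829&\\
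 5&4.49341&5.26766&3.50155&1.9536&2.6633&3.0689&\\[5pt]
 n&L_1&L_2&L_3&L_4&\Phi_2&\Phi_3&\Phi_4\\ \hline
 4&.4635&.1953&.0343&.0055&.3883&.0824&.0111\\
 5&.5831&.2912&.0650&.0126&.6171&.1684&.0295
\end{array}
\]
With $\tau=n/5$, the remaining coefficients satisfy
\begin{equation}\label{tail}
 0<L_k\le5^{4-k}L_4,\qquad 0<\Phi_{k+1}\le\frac{\tau\,\Phi_k}{k+2}\qquad(k\ge4).
\end{equation}
To see this, let $\mu\ge t>0$. Then $J_{\mu+1}(t)$ and $J_{\mu+1}'(t)=J_\mu(t)-\frac{\mu+1}tJ_{\mu+1}(t)$ are positive \cite[\S15.3]{W}, so $0<J_{\mu+1}(t)<J_\mu(t)$. The three-term recurrences now give
\[
 \frac{I_{\mu+1}(t)}{I_\mu(t)}<\frac t{2\mu+2}<\frac{J_{\mu+1}(t)}{J_\mu(t)}<\frac t{2\mu+2-t}.
\]
Since $L_3>0$, the $J$-term of $L_k$ in \eqref{lommel} exceeds the modulus of the $I$-term for $k=3$, and hence for all $k\ge3$. From index $k\ge4$ to $k+1$, the modulus of each term is multiplied by at most $\beta^2/(14(n+12-\beta))<1/5$. Likewise $(k+2)\Phi_{k+1}/\Phi_k\le q^2/(2(n+10-q))<\tau$. This proves \eqref{tail}. Since $P_k=(1+k/2)L_k$, all coefficients of $L$, $P$ and $\Phi$ are positive.

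\subsection{Reduction}
Put $\ell=\dot L/L$ and $\rho=\Phi_1-L_1$. Define $K$ by $\Phi=(1+\rho x)L-xK$, so that $K_0=0$ and $K_k=L_{k+1}+\rho L_k-\Phi_{k+1}$. Then
\[
 \frac pu=4r\Bigl(\frac1x+\frac\ell2\Bigr),\qquad
 \frac\phi u=4\Bigl(\frac1x+\rho-\frac KL\Bigr),\qquad
 \frac M{u^2}=\frac{16\,yR}{m\,xL^2}.
\]
Differentiate these in $r$. With $g=\ell/2-y\dot\ell$ and $f=(\dot K-\ell K)/L$, we find
\begin{gather*}
 \psi=L(2-x+x^2g),\qquad \chi=2rL(1+x^2f),\\
 a=x^2L^2A,\qquad b=\frac{yx^2}{m^2}B,\qquad d=\frac{2rx^2}mD,
\end{gather*}
where
\begin{gather*}
 A=1+2(2-x)g+x^2g^2-8yf-4yx^2f^2,\\
 B=mP^2-(m-1)xR,\qquad D=(1+2xy\ell)R-xy\dot R .
\end{gather*}
It therefore suffices to prove that
\begin{equation}\label{goal}
 R,\ g,\ A,\ B>0\qquad\text{and}\qquad 0<D<L\sqrt{AB}.
\end{equation}

\subsection{The correction term}
Write $t^\pm=\max(\pm t,0)$.

\begin{lemma}\label{keylemma}
Let $c=.61$ or $1.02$. Then
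\[
 .9c<R_0\le c,\qquad 0<R_1\le2c,\qquad \sum_{k\ge2}R_k^+\le3c,\qquad \sum_{k\ge2}R_k^-\le\frac14 .
\]
\end{lemma}

\begin{proof}
By \eqref{rec}, $(m+2k)N_k^-\le2(k+1)N_{k+1}^-+mC_k^-$. Summing over $k\ge5$, the terms $2kN_k^-$ telescope. Since $R_k=N_{k+3}$, we get
\begin{equation}\label{transfer}
 \sum_{k\ge2}R_k^-\le\sum_{k\ge5}C_k^- .
\end{equation}
Substituting $p'=-\Delta u-mp/r$ in the definition of $C$ gives
\begin{equation}\label{C}
 C=(n+1)x^2P^2-\frac d{dx}(x^2\Phi^2)+W,\qquad W=\frac{u(\Delta u)'-u'\Delta u}r .
\end{equation}
Since $\Delta u=2-hx+O(x^2)$, we have
\begin{equation}\label{W}
 W=2x+(3L_1-h/2)x^2+(4L_2-hL_1)x^3+O(x^4).
\end{equation}

\emph{The first two terms of \eqref{C}.}
The table and \eqref{tail} show that $\Phi_k\le\frac54\tau^k/k!$ for all $k$. So the coefficient of $x^k$ in $\frac d{dx}(x^2\Phi^2)$ is at most $\tau^{k-1}v_k$, where
\[
 v_k=\frac{25}{16}\,\frac{(k+1)2^{k-1}}{(k-1)!},\qquad (v_5,\dots,v_9)\le(6.3,\ 3,\ 1.2,\ .36,\ .1).
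\]
The table also gives $P_k/\tau^k\ge1,\ .86,\ .58,\ .16,\ .037$ for $k=0,\dots,4$, and $n+1\ge6\tau$. Squaring, the coefficients of $x^k$ in $(n+1)x^2P^2$ for $k=5,\dots,8$ are at least $\tau^{k-1}$ times $7.9,\ 4.1,\ 1.4,\ .41$. These exceed $v_5,\dots,v_8$. As $v_{k+1}<v_k/4$ for $k\ge9$, the two terms together contribute at most $\sum_{k\ge9}v_k<.14$ to the right side of \eqref{transfer}.

\emph{The term $W$.}
By \eqref{modes}, $W$ is a multiple of $r^{-2\nu-1}(J_\nu I_{\nu+1}+J_{\nu+1}I_\nu)(\beta r)$. The power series of this cross-product (see \cite{ABP}) gives
\[
 W=W_*\sum_{k\ge0}(-1)^kt_k(1-x)^{2k},\qquad t_k=\frac{(\beta/2)^{4k}}{k!\,(\nu+1)_k(\nu+2)_{2k}},
\]
where $(\cdot)_k$ is the rising factorial. Here $(t_1,t_2,t_3)\approx(1.177,.185,.008)$ or $(1.222,.235,.013)$, and $t_{k+1}<t_k/40$ for $k\ge3$. By \eqref{W}, $W_*(2t_1-4t_2+6t_3-\cdots)=2$, so $0<W_*<1.4$. Only the terms $k\ge3$ reach degree five, and in degrees at least five the only negative term of $-(1-x)^6$ is $-x^6$. So $W$ contributes at most
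\[
 1.4\Bigl(t_3+\frac12\sum_{k\ge4}4^kt_k\Bigr)<1.4\cdot4.6\,t_3<.1 .
\]
Thus $\sum_{k\ge2}R_k^-\le1/4$.

\emph{Three values.}
By \eqref{C} and \eqref{W}, $C_2=2-h$ and $C_3=(3n+3-h)L_1+4L_2-n^2/4-8\Phi_2$. Now \eqref{rec} gives $R_0$ and $R_1$. At $r=0$ we have $N=2p'^2-\alpha'$, and \eqref{id0} gives $\alpha'$. The results are
\begin{align*}
 R_0&=\tfrac m6(h-2)&&\approx.609\ \text{ or }\ 1.001,\\
 R_1&=\tfrac18\bigl((m+6)R_0-mC_3\bigr)&&\approx1.010\ \text{ or }\ 2.035,\\
 R(1)&=P(1)^2+\tfrac1n\bigl(\tfrac1{16}\beta^4L(1)^2-q^2\Phi(1)^2\bigr)&&<2.58\ \text{ or }\ 5.81 .
\end{align*}
Hence $\sum_{k\ge2}R_k^+\le R(1)-R_0-R_1+\frac14\le3c$.
\end{proof}

\subsection{The entry $A$}
We claim that, with $\sigma=.85$ or $1$,
\begin{equation}\label{linear}
 L_1\le\ell\le\tfrac34,\qquad \ddot L\le\sigma\dot L,\qquad 0\le f\le\tfrac1{12}(1+x).
\end{equation}
The bound $\ell\ge L_1$ follows from $\dot L\ge L_1+2L_2x$ and $L\le1+(L(1)-1)x$, because $2L_2>L_1(L(1)-1)$.

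The table gives $(K_1,K_2,K_3)\approx(.056,.057,.013)$ or $(.063,.091,.026)$. By \eqref{tail}, $|K_k|\le.0111\cdot5^{4-k}$ for $k\ge4$, and
\[
 \sum_{k\ge4}k|K_k|<.06,\qquad \sum_{k\ge4}kL_k<5.4L_4,\qquad \sum_{k\ge4}k(k-1)L_k<18L_4 .
\]
Note that $Lf=\sum_kK_kx^{k-1}(k-x\ell)$. We insert the tabulated coefficients and replace each tail by its bound times its lowest power of $x$. In the last row below we also use $L_1\le\ell\le\frac34$. This gives the following lower bounds.
\[
\begin{array}{c|c|c}
 &n=4&n=5\\ \hline
 \frac34L-\dot L&.28-.05x+.04x^2-.01x^3&.16-.15x+.02x^2-.02x^3\\[2pt]
 \sigma\dot L-\ddot L&.003+.12x-.02x^2&.0003+.19x-.04x^2\\[2pt]
 \frac1{12}(1+x)L-Lf&.02+.03x+.04x^2-.04x^3&.019-.014x+.04x^2-.02x^3
\end{array}
\]
Each negative term is dominated by the term before it. Finally, $Lf\ge\frac54K_2x-.06x^3\ge0$. This proves \eqref{linear}.

It follows that $\dot\ell=\ddot L/L-\ell^2\le\sigma\ell-\ell^2\le\sigma^2/4$. Hence
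\[
 g\ge\tfrac12L_1-\tfrac14\sigma^2y\ge.04+\gamma x>0,\qquad \gamma=.18\text{ or }.25 .
\]
Also $8yf\le\frac23(1-x^2)$ and $4yf^2\le(1-x)(1+x)^2/36<\frac1{30}$. Therefore
\begin{equation}\label{A}
 A\ge.49+(4\gamma-.08)x+(.63-2\gamma)x^2 .
\end{equation}

\subsection{Conclusion}
By Lemma~\ref{keylemma}, $0<R\le c(1+2x+3x^2)$. Keeping the terms of $P^2$ up to degree four, we get
\begin{equation}\label{B}
 B\ge\begin{cases}
 3+2.9x+x^2(1.3-1.6x+.9x^2),&n=4,\\
 4+3.93x+x^2(1.5-3.9x+2.7x^2),&n=5.
 \end{cases}
\end{equation}
The quadratics in parentheses have negative discriminant, so they may be dropped.

Next, $D=\sum_kR_k\delta_k$ with $\delta_k=x^k(1+2xy\ell-ky)$. Since $0\le\ell\le\frac34$,
\[
 1\le\delta_0\le1+\tfrac32xy,\qquad 0\le\delta_1\le x^2(1+\tfrac32y),\qquad
 -\tfrac17\le\delta_k\le x^2(x+\tfrac1{24})\quad(k\ge2).
\]
For $k\ge2$, the upper bound holds because $1+\frac32xy-2y=x+y(\frac32x-1)\le x+\frac1{24}$. The lower bound holds because $x^k\le\exp(-ky)$ and $(t-1)\exp(-t)\le\exp(-2)<\frac17$. Lemma~\ref{keylemma} now gives
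\begin{equation}\label{D}
 0<.9c-\tfrac37c-\tfrac{25}{96}\le D\le c\bigl(1+\tfrac32x+\tfrac{29}8x^2\bigr)+\tfrac1{28}.
\end{equation}

We collect \eqref{A}, \eqref{B} and \eqref{D}. The third row follows from the first two by squaring and comparing coefficients.
\[
\begin{array}{r|c|c}
 &n=4&n=5\\ \hline
 A\ge&.49+.64x+.27x^2&.49+.92x+.13x^2\\
 B\ge&3+2.9x&4+3.93x\\
 \sqrt{AB}\ge&1.2+1.3x&1.4+2x\\
 L\ge&1+.46x+.19x^2&1+.58x+.29x^2\\
 D\le&.65+.92x+2.22x^2&1.06+1.53x+3.7x^2\\ \hline
 L\sqrt{AB}-D\ge&.55+.93x-1.4x^2+.24x^3&.34+1.28x-2.14x^2+.58x^3
\end{array}
\]
Both cubics are concave on $[0,1]$ and positive at $0$ and $1$. This proves \eqref{goal}, and with it Proposition~\ref{signs} and Theorem~\ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{ABP} H.~A. Al-Kharsani, \'A. Baricz and T.~K. Pog\'any, \emph{Starlikeness of a cross-product of Bessel functions}, arXiv:1410.6266.
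\bibitem{AB} M.~S. Ashbaugh and R.~D. Benguria, \emph{On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions}, Duke Math. J. 78 (1995), 1--17.
\bibitem{AL} M.~S. Ashbaugh and R.~S. Laugesen, \emph{Fundamental tones and buckling loads of clamped plates}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 383--402.
\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015), 1777--1831.
\bibitem{BL} D. Bucur and R.~S. Laugesen, \emph{Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions}, arXiv:2610.29840.
\bibitem{DSZ} G. Dai, Y. Sun and Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions four and five}, arXiv:2611.29957.
\bibitem{DSZ2} G. Dai, Y. Sun and Y. Zhang, \emph{Proof of the P\'olya--Szeg\H{o} conjecture up to dimension $47$}, arXiv:2611.15243.
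\bibitem{GGS} F. Gazzola, H.-Ch. Grunau and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.
\bibitem{N} N.~S. Nadirashvili, \emph{Rayleigh's conjecture on the principal frequency of the clamped plate}, Arch. Rational Mech. Anal. 129 (1995), 1--10.
\bibitem{S} D. Suragan, \emph{Rayleigh's conjecture in dimensions four and five}, arXiv:2611.11250.
\bibitem{T} G. Talenti, \emph{On the first eigenvalue of the clamped plate}, Ann. Mat. Pura Appl. (4) 129 (1981), 265--280.
\bibitem{TZ} Tang and Zhang, \emph{Proof of the planar P\'olya--Szeg\H{o} buckling conjecture}, unpublished preprint, 2026, as cited in \cite{S,DSZ2}.
\bibitem{W} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
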